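# Halo Orbits of Arbitrary Shape in the Generalized Störmer Problem

Claude

*Autonomous unpublished manuscript*

**Abstract:** A charged dust grain can orbit a magnetized planet without ever crossing the equatorial plane. The known existence conditions for such halo orbits concern circular motion. We remove this restriction for a dipole field. Without gravity, a bounded orbit that avoids the plane must come to rest. With gravity, halo orbits obey an exact averaged form of Kepler's third law, even when the charge varies. We then determine all charge-to-mass ratios and angular momenta that admit a halo orbit of any shape. For weakly positive grains the boundary is set by the parabolic equatorial orbit and lies strictly beyond the circular one.

**Keywords:** Störmer problem, dust grains, halo orbits, Sturm comparison

## 1. Introduction

The equatorial plane has a special place in Störmer's theory of a charge moving in a dipole field [1]. Periodic and trapped particles keep returning to it. This fact goes back to Graef [2] and De Vogelaere [3], and it underlies the use of the plane as a surface of section [4]. A dust grain also feels gravity and the corotational electric field, and it need not return.

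Howard, Dullin and Horányi [5] found circular "halo" orbits lying entirely above the plane. Dullin, Horányi and Howard [6] gave their complete existence and stability diagram. They showed that these orbits require gravity and obey a modified Kepler law. Circular halos have since been studied with oblateness [7], with a magnetic quadrupole [8], with toroidal fields [9], and near compact stars [10]. Noncircular motion has been treated by averaging in the Keplerian limit [11], by guiding center theory [12], and by numerical surveys combined with local stability analysis [13]. To our knowledge, it has remained undecided when an orbit of unrestricted shape can avoid the equator.

Here we decide this for the model of [6], in terms of the scaled charge-to-mass ratio $\delta\ne0$ and the canonical angular momentum $p$. We call an orbit *bounded* if $r$ stays between two positive constants for $t\ge0$. It is a *halo* if in addition $z\neq0$ for all $t\ge 0$. It is *periodic* if its motion in the meridional plane is periodic. The results for the four problems distinguished in [6] are as follows.

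**CSP** (magnetic field only) **and RSP** (with the corotational field): Every halo orbit comes to rest. In the CSP the grain is at rest from the start, which recovers the classical result. In the RSP it must tend to the axis, with zero energy and $p=0$.

**GSP** (with gravity): A halo orbit exists if and only if $p^3/\delta>-1/6$.

**RGSP** (with both): Halo orbits exist whenever $p\delta\ge0$. For $p\delta<0$ put $g=-\delta/p^3$ and
$$
\beta_0=\frac{1-\sqrt3}{6},\qquad g_c(\delta)=\frac{6(1-3\delta)}{(1+3\delta)^3}.
$$

| Charge-to-mass ratio | A halo orbit exists if and only if |
|---|---|
| $\delta<\beta_0$ | $g\ge24\sqrt3\,(2+\sqrt3)^3\delta^2$ |
| $\beta_0\le\delta<0$ | $g>g_c(\delta)$ |
| $0<\delta<1/3$ | $g>g_*(\delta)$ |
| $\delta\ge1/3$ | $g>0$ (always) |

The threshold $g_*$ is an eigenvalue of the linear equation (17) below. It satisfies
$$
\frac{18(1-\delta)(1-3\delta)}{(5-3\delta)^3}<g_*(\delta)<\min\Big\{g_c(\delta),\frac1{1-\delta}\Big\}. \tag{1}
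$$
In the range $g_*<g\le g_c$ there are halo orbits, although none is circular.

In the GSP and RGSP the alternative is sharp. Where halos exist, there is a periodic one. Everywhere else, every bounded nonequatorial orbit crosses the equatorial plane infinitely often.

Section 2 treats the role of gravity and Kepler's law. Section 3 covers $p\delta\ge0$, and Sections 4 and 5 cover $p\delta<0$. The tools are classical: Sturm comparison, and shooting between turning points of a reversible system.

## 2. Motion along the magnetic field

We use the units of [6], in which $GM$ and the planetary spin rate are 1. The meridional motion has energy $h=\frac12(\dot\rho^2+\dot z^2)+U$, where
$$
U=\frac{(p-\delta\Psi)^2}{2\rho^2}-\frac{\sigma_g}{r}+\sigma_r\delta\Psi,\qquad \Psi=\frac{\rho^2}{r^3}. \tag{2}
$$
The markers $\sigma_g,\sigma_r\in\{0,1\}$ switch gravity and the electric field on or off. The azimuthal frequency is $\omega=(p-\delta\Psi)/\rho^2$. By reflection symmetry it suffices to consider halos with $z>0$.

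This section needs much less than (2). We assume only that
$$
\ddot{\mathbf x}=-\sigma_g\frac{\mathbf x}{r^3}+\mathbf F,\qquad \mathbf F\cdot\mathbf b=0,\qquad \mathbf b=3z\,\mathbf x-r^2\mathbf e_z .
$$
The vector $\mathbf b$ is parallel to the dipole field. Thus the charge may vary arbitrarily. The electric field may be any field perpendicular to the magnetic field, including a time-dependent or nonaxisymmetric one.

With $\mathbf v=\dot{\mathbf x}$, define
$$
W_0=r\,\mathbf b\cdot\mathbf v=3r^2\dot r z-r^3\dot z=-r^6\frac{d}{dt}\frac{z}{r^3}.
$$
Since $d^2(r^3)/dt^2=3r(|\mathbf v|^2+\dot r^2+\mathbf x\cdot\ddot{\mathbf x})$, we have
$$
\dot W_0=3rz(|\mathbf v|^2+\dot r^2)+r\,\mathbf b\cdot\ddot{\mathbf x}.
$$
Now $\mathbf b\cdot\mathbf x=2zr^2$, and therefore
$$
\dot W_0=z\left[3r(|\mathbf v|^2+\dot r^2)-2\sigma_g\right]. \tag{3}
$$

### 2.1 Without Gravity

Let $\sigma_g=0$, so that $W_0$ is nondecreasing on a halo. If $W_0$ were ever positive, $z/r^3$ would from then on decrease at a rate bounded away from zero, and $z$ would vanish. Hence $W_0\le0$. It follows that $z/r^3$ is nondecreasing, so $rz$ has a positive lower bound. Integrating (3) gives
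$$
\int_0^\infty|\mathbf v|^2dt<\infty .
$$
If the acceleration is bounded, as it is for (2), then $\mathbf v\to0$.

In the CSP the speed is constant, so it is zero. In the RSP the limit points must be rest points. These satisfy $\nabla\Psi=0$ and so lie on the axis, which forces $p=h=0$.

### 2.2 Kepler's Third Law

Let $\sigma_g=1$, and consider a halo of bounded speed that does not tend to the equatorial plane. Then $W_0$ is bounded and $\int_0^\infty z\,dt=\infty$. Equation (3) gives, in physical units,
$$
\lim_{T\to\infty}\frac{\int_0^T z\;r(|\mathbf v|^2+\dot r^2)\,dt}{\int_0^T z\,dt}=\frac23\,GM. \tag{4}
$$
For a circular orbit this is the law $\omega^2r^3\sin^2\theta=\frac23GM$ of [6]. In the form (4) it holds for periodic, quasiperiodic and chaotic halos, with any charging history.

From now on we use (2) with $\sigma_g=1$.

## 3. Gyrating Halo Orbits

If the meridional velocity vanishes at two different times, the motion retraces itself and is periodic. We use (3) to construct such orbits for all $p\delta\ge0$.

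For $p\delta>0$ and small $\epsilon$, let $(\rho_\epsilon,\epsilon)$ be the point of the curve $\delta\Psi=p$ with $\rho_\epsilon\sim(p/\delta)^{1/2}\epsilon^{3/2}$. For $p=0$ take $\rho_\epsilon=0$ and allow $\rho$ to have either sign, since $U$ is then smooth across the axis. Set
$$
(\rho,z)=(\rho_\epsilon,\epsilon)+\epsilon^{5/2}(q_1,q_2),\qquad t=\epsilon^3s.
$$
The equations of motion become $q''=-\nabla_q(\epsilon U)$.

As $\epsilon\to0$, the function $\epsilon^{1/2}\rho\omega$ tends to $-2\delta q_1$ if $p\neq0$ and to $-\delta q_1$ if $p=0$. The convergence is locally uniform, together with that of the gradient. The gravitational and electric contributions to $\nabla_q(\epsilon U)$ tend to zero. The limit system is therefore
$$
q_1''=-\nu^2q_1,\qquad q_2''=0, \tag{5}
$$
with $\nu=2|\delta|$ or $\nu=|\delta|$, respectively.

Release the grain at $q=(w/\nu,0)$ with $q'=0$, where $\frac12\le w\le1$. For small $\epsilon$ the next zero of $q_1'$ is simple, lies near $s=\pi/\nu$, and depends continuously on $w$. Up to that time the bracket in (3) tends uniformly to $3w^2-2$.

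Since $W_0$ starts at zero, its final value is negative for $w=\frac12$ and positive for $w=1$. It therefore vanishes for some intermediate $w$. At the final time $\dot\rho=0$, so $W_0=r(3z^2-r^2)\dot z$, and hence $\dot z=0$ as well. **Thus a periodic halo exists whenever $p\delta\ge0$.**

These orbits lie close to the dipole, but for large $|\delta|$ the construction also works far from it. Fix a point with $\rho,z>0$, and choose $p=\delta\Psi+\sigma_r\rho^2$ there. Up to a constant,
$$
U=\frac{(p-\delta\Psi-\sigma_r\rho^2)^2}{2\rho^2}-\frac{\sigma_r\rho^2}{2}-\frac1r .
$$
Measure time and displacements from the point in units of $1/|\delta|$, with $q_1$ along $\nabla\Psi$ and $q_2$ along $\mathbf b$. The limit $|\delta|\to\infty$ is again (5), with $\nu=|\nabla\Psi|/\rho$. The mean of the bracket in (3) over half a gyration tends to
$$
3r\left[\sigma_r\rho^2+w^2(1+n^2/2)\right]-2,
$$
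where $n$ is the cosine of the angle between $\nabla\Psi$ and $\mathbf x$. This changes sign at a positive $w$ if $\sigma_r r\rho^2<2/3$, and the same shooting argument applies.

In the RGSP, periodic halos of either charge sign therefore approach every such point as $|\delta|\to\infty$, with mean frequency tending to the synchronous value. They are exact counterparts of equilibria of the guiding center equations [12].

## 4. Circular Halos as a Threshold

Let $p\delta<0$. Measure lengths in units of $|\delta/p|$ and energies in units of $p^4/\delta^2$, and put
$$
g=-\delta/p^3>0,\qquad\beta=\sigma_r\delta,\qquad e=\beta g,\qquad u=1/r,\qquad X=\sin^2\theta .
$$
Then $\ddot z=-Kz$, and
$$
U=\frac{u^2}{2X}+u^3+\frac{Xu^4}{2}-gu+eXu,\qquad K=u^3(g-3u^2-3Xu^3-3eX). \tag{6}
$$
A bounded orbit has bounded velocity and keeps away from the axis. On a nonequatorial orbit every zero of $z$ is simple, and hence is a crossing. We write $V(r)$ for $U$ at $X=1$, and $U_r$ for the radial derivative at fixed $X$.

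### 4.1 Circular Orbits

We first restate the circular halos of [6] in these variables. With $\psi=Xu$, the conditions $\partial_XU=K=0$ read
$$
2e=\frac{\psi(1-\psi^2)}{X^3},\qquad g=\frac{3\psi(1+\psi)^2}{2X^2},\qquad 0<X<1 . \tag{7}
$$
Eliminating $\psi$ gives
$$
g=\frac{6(1-3\beta X)}{X^2(1+3\beta X)^3},\qquad 3|\beta|X<1 .
$$
The right side tends to infinity as $X\to0$. It is decreasing for $\beta\ge0$, and for $\beta<0$ its only critical point is a minimum at $X=\beta_0/\beta$. Circular halos therefore exist exactly for

- $g\ge24\sqrt3(2+\sqrt3)^3\beta^2$, if $\beta<\beta_0$;
- $g>g_c(\beta)$, if $\beta_0\le\beta<1/3$;
- all $g>0$, if $\beta\ge1/3$.

### 4.2 A Comparison Principle

If $K$ were positive everywhere, repeated crossing would be immediate, as in the anisotropic Kepler problem [14]. Here $K$ changes sign, so we compare $z$ with a function $f(r)$.

Put $W=z\dot f-f\dot z$. Using $\ddot r=r\dot\theta^2-U_r$ and $\dot r^2=2(h-U)-r^2\dot\theta^2$, we find
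$$
\dot W=z\left[N+2hf''+(rf'-r^2f'')\dot\theta^2\right],\qquad N=Kf-U_rf'-2Uf''. \tag{8}
$$
Suppose that on the closure of a halo orbit
$$
f'\ge0,\qquad f''\le0,\qquad hf''\ge0,\qquad N>0\ \text{ for }X<1. \tag{9}
$$
Then $W$ is bounded and $\dot W\ge zN>0$. The function $zN$ is integrable and uniformly continuous in time, so it tends to zero. By compactness $z\to0$. Since $\ddot z$ is bounded, also $\dot z\to0$, and so $W$ increases to zero. We conclude that
$$
z\to0,\qquad W<0,\qquad \frac{d}{dt}\frac zf=-\frac{W}{f^2}>0\ \text{ wherever }f\ne0. \tag{10}
$$
This is impossible if $f>0$ on the closure of the orbit.

### 4.3 Negative Grains and the Gravitational Problem

Let $e\le0$, and suppose that there is no circular halo. We show that there is no halo at all.

At fixed $e$, equations (7) define continuous functions $\psi(X)\ge1$ and $g(X)$, with $g(X)\to\infty$ as $X\to0$. Our assumption therefore implies $g<g(X)$ on $(0,1)$. Let $\psi_*=1+2/\sqrt3$. Take $X_0=1$ if $\psi(1)\le\psi_*$, and otherwise define $X_0<1$ by $\psi(X_0)=\psi_*$. Write $\psi=\psi(X_0)$, $u_0=\psi/X_0$ and $g_0=g(X_0)$. Then $g\le g_0$, with strict inequality if $X_0<1$.

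Choose
$$
f=r-\alpha,\qquad \alpha=\frac{a}{3\psi u_0},\qquad a=\frac{3\psi^2-1}{3\psi+2}\in\left[\tfrac25,2\right).
$$
From (6) and (8),
$$
r^3N=\frac1X-Xu^2-\frac{2eX}{u}-\alpha(g-3u^2-3Xu^3-3eX).
$$
Substituting $X=X_0\xi$ and $u=u_0\eta$ gives $X_0r^3N=T+\alpha X_0(g_0-g)$, where
$$
T=\frac1\xi-\psi^2\xi\eta^2+\frac{(\psi^2-1)\xi}{\eta}-a\left[\frac{(1+\psi)^2+(\psi^2-1)\xi}{2\psi}-\eta^2-\psi\xi\eta^3\right].
$$
Our choice of $a$ allows this to be rewritten as
$$
T=\frac{(1-\xi)^2}{\xi}+a(1-\xi)(\eta^2-1)+\xi(\eta-1)^2R+c\,(1-\xi), \tag{11}
$$
with
$$
R=a-\psi^2+\frac{\psi^2-1}{\eta}+a\psi(\eta+2),\qquad c=\frac{(\psi+1)^2(1+6\psi-3\psi^2)}{2\psi(3\psi+2)} .
$$

The last term of (11) is nonnegative. Indeed $c\ge0$, and $\xi>1$ occurs only for $\psi=\psi_*$, where $c=0$. The other three terms form a quadratic form in $(1-\xi)/\sqrt\xi$ and $\sqrt\xi(\eta-1)$, which is positive definite if
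$$
4R>a^2(\eta+1)^2. \tag{12}
$$
There are three cases.

1. *$\eta\le1$.* Here $R\ge a(\eta+3)-1$. The expression $4a(\eta+3)-4-a^2(\eta+1)^2$ is concave in each of $\eta$ and $a$, and is positive at the corners of $[0,1]\times[\frac25,2]$. Hence (12) holds.

2. *$\eta>1$ and $\xi\le1$.* The mixed term is nonnegative, and $R\ge a(1+3\psi)-\psi^2\ge\frac45(3\psi^2-1)-\psi^2>0$.

3. *$\eta>1$ and $\xi>1$.* Now $\psi=\psi_*$ and $a=(6+8\sqrt3)/13$. Both $a\psi$ and $a-\psi^2+2a\psi$ exceed 3, so $R>3(\eta+1)$. For $\eta\le2$ this gives (12). For $\eta\ge2$ the third term of (11) exceeds the modulus of the second.

Thus $T>0$ except at $\xi=\eta=1$. That point is equatorial if $X_0=1$, while $g<g_0$ if $X_0<1$. So (9) holds.

It remains to handle the zero of $f$. By (10), a halo can cross $r=\alpha$ only inward. If it stays outside, then $z/f$ increases while $z\to0$, which forces $r\to\alpha$. In either case $\limsup r\le\alpha$ and $X\to1$.

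At $r=\alpha$ we have $\eta=3\psi/a>1$, so $-V'(\alpha)=N|_{X=1}>0$. Moreover $-r^2V'=u+3u^2+2u^3-g+e$ increases with $u$. Hence $\ddot r\ge-U_r$ eventually exceeds a positive constant, contradicting boundedness.

**For $\beta\le0$ and $p\delta<0$, a halo therefore exists if and only if a circular halo exists.** This completes the GSP and all rows of the table except the third.

## 5. Eccentric Halo Orbits

It remains to treat the RGSP with $0<\delta<1/3$ and $p<0$. We keep $\delta$ fixed and put
$$
m=g-e=(1-\delta)g,\qquad \kappa=\frac{1-3\delta}{1-\delta}\in(0,1),\qquad\text{so that}\quad 2e=(1-\kappa)m.
$$

### 5.1 The Parabolic Orbit

In the equatorial plane $V=-uP/2$, $V'=u^2D$ and $K=u^3C$, where
$$
P=2m-u(1+u)^2,\qquad D=m-u(1+u)(1+2u),\qquad C=\kappa m-3u^2(1+u). \tag{13}
$$
These satisfy
$$
P-2D=u(1+u)(1+3u),\qquad C-D=u(1-u^2)-2e. \tag{14}
$$
Each has a single positive zero, denoted $u_P,u_D,u_C$, with corresponding radii $r_P,r_D,r_C$. The circular equatorial orbit has radius $r_D$. The orbit with $h=0$, which we call parabolic, has pericenter $r_P<r_D$.

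Circular halos exist for $m>m_c=(1-\delta)g_c$, and $m_c<6$. We may therefore assume $m\le m_c$. By (13) this is equivalent to $u_D\le\kappa/(3-2\kappa)$, and also to $u_D\le u_C$, with equality only at $m=m_c$. If in addition $m<1$, then
$$
u_D<0.4,\qquad u_C<0.5,\qquad u_P<0.7. \tag{15}
$$

We shall need the function
$$
A=r-\frac{V'}{K}=\frac{1-u^2-2e/u}{C}.
$$
*For $m<1$, it satisfies $dA/du>0$ on $(0,u_P]$ away from $u_C$.* To see this, write $v=u_C$ and $b=\kappa m=3v^2(1+v)<1$. Then
$$
C^2\frac{dA}{du}=2e\left(\frac b{u^2}-9-12u\right)+u(6-2b+9u-3u^3).
$$
Since $D(v)\le0$, equation (14) gives $0<2e\le v(1-v^2)$. At fixed $v$ the right side is affine in $e$ and is positive for $e=0$. For $2e=v(1-v^2)$ it equals
$$
\frac{3(u-v)^2}{u^2}\Big\{(1-v^2)\big[3u^2+(1+v)(2u+v)\big]-u^3(u+2v)\Big\}.
$$
By (15) the brace exceeds $\frac94u^2-2u^3>0$, which proves the claim.

For $m=m_c$, whatever its size, the singularity of $A$ at $v=u_C=u_D$ is removable, and
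$$
A(v)=\frac{3v^2-1}{3v^2(2+3v)}. \tag{16}
$$

Small vertical displacements from the parabolic orbit obey $\ddot y+Ky=0$. Take the solution with $y=1$ and $\dot y=0$ at pericenter. Both $y$ and $r$ are even analytic functions of $t$, and $\ddot r(0)>0$. Hence $y=f(r)$, where $f$ is analytic on $[r_P,\infty)$ and
$$
2Vf''+V'f'-Kf=0,\qquad f(r_P)=1. \tag{17}
$$
Infinity is a regular singular point of (17). Every nonzero solution is asymptotic to a multiple of $r^{k_+}$ or $r^{k_-}$, where
$$
k_\pm=\tfrac14\big(3\pm\sqrt{9-8\kappa}\big),\qquad 0<k_-<\tfrac12,\quad k_+>1.
$$
We call the value $m$

- *crossing* if $f$ has a zero;
- *marginal* if $f>0$ and $f$ grows like $r^{k_-}$;
- *rising* if $f>0$ and $f$ grows like $r^{k_+}$.

Crossing is an open condition on $m$. To see that rising is also open, note that along any equatorial orbit
$$
\frac{d}{dt}(r\dot y-y\dot r)=u^2\left[2e-u(1-u^2)\right]y. \tag{18}
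$$
Suppose $y$ is positive up to a time at which $u<2e$ and $r\dot y>y\dot r$. Then by (18), $y/r$ keeps increasing for as long as $r$ does. On the parabolic orbit this finite-time condition is equivalent to rising, and it is open.

### 5.2 The Threshold

If $m\le18\kappa/(6-\kappa)^3$, then $u_P\le\kappa/(6-\kappa)$, which means $C(u_P)\ge0$. In that case $y$ is strictly concave while positive, so $m$ is crossing.

In the other direction, suppose that $F(r)>0$ grows at least like $r^{1/2}$ and that $\ddot F+KF\le0$ on the parabolic orbit. Then $F\dot y-y\dot F$ starts at zero and is nondecreasing while $y>0$. So $y/F$ is nondecreasing, and $m$ is rising. We use this criterion twice.

*The range $1\le m\le m_c$.* Take $F=r^{1/2}\exp(-u/4)$, for which
$$
\frac{\ddot F+KF}{u^3F}=-2e-\frac u4\Big[D+\Big(1-\frac u4\Big)P-(1+u)(3-7u)\Big].
$$
Here $u\le u_P<2$. For $u\le1$, the bracket is at least its value at $m=1$, which is $\frac u4(6+9u-10u^2+u^3)>0$. For $1\le u\le u_P$, equation (14) and $P\ge0$ show that it is at least $\frac12(1+u)(13u-3u^2-6)>0$. So $m$ is rising.

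*The case $m=m_c<1$.* Take $F=r-A(v)$, which is positive by (15) and (16). Then $\ddot F+KF=K\,(A-A(v))\le0$, because $K$ has the sign of $v-u$ and $A$ increases with $u$. So $m_c$ is rising in this case too.

Let $m_*$ be the largest $m\le m_c$ that is not rising. Since crossing and rising are open conditions, $m_*$ is marginal. We have shown that
$$
\frac{18\kappa}{(6-\kappa)^3}<m_*<\min(1,m_c).
$$
We define $g_*=m_*/(1-\delta)$, and (1) follows.

### 5.3 Shape of the Marginal Solution

Let $m\le m_c$ be marginal. By Section 5.2, the bounds (15) hold and $u_D<u_C<u_P$. Put
$$
k=\frac{rf'}{f},\qquad \ell=-\frac{r^2f''}{f}.
$$
Equation (17) and these definitions give
$$
\ell P=C-kD,\qquad u\frac{dk}{du}=\ell-k+k^2. \tag{19}
$$
We need five facts on the interval $0<u\le u_P$.

**(a) If $D\le0$, then $C\ge D$.** For $u\ge u_D$, the bounds (15) give $u^2+uu_D+u_D^2<1$. Hence $u(1-u^2)\ge u_D(1-u_D^2)$, and (14) yields $C-D\ge C(u_D)>0$.

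**(b) $k>0$.** Along the parabolic orbit $K$ changes sign once, from negative to positive. So $\dot y$ first increases from zero and then decreases to its limit, which is zero. Thus $\dot y>0$ for $t>0$. At pericenter $f'=K/V'>0$.

**(c) $\ell\ge0$.** Put $S=f/f'-V'/K$. Then
$$
2Vf''=Kf'S,\qquad \frac{dS}{dr}=\frac{dA}{dr}-\frac{ff''}{f'^2}.
$$
On $[r_C,r_D]$ we have $Kf-V'f'>0$, so $f''<0$ there. Also $f''<0$ for large $r$, by the Frobenius expansion with exponent $k_-$.

A maximal interval on which $f''>0$ would therefore be bounded, and its closure would avoid $r_C$. At each endpoint $Vf''=0$, so $S=0$. But $dA/dr<0$ makes $S$ strictly decreasing on the interval, a contradiction.

**(d) $k\le1$.** By (c), $r-f/f'$ is nonincreasing in $r$. At $r_P$ it equals $(C-D)/(uC)$, which is nonpositive by (a).

**(e) $k+2\ell\ge\kappa$.** From (14) and (19),
$$
(k+2\ell-\kappa)P=u(1+u)(1+3u)(k-\hat k),\qquad \hat k=\frac{6u-\kappa(1+u)}{1+3u}. \tag{20}
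$$
For small $u$ we have $k>0>\hat k$, so the inequality holds strictly there.

Suppose it fails on some maximal interval of $u$, so that $k<\hat k$ on that interval. At the right endpoint, which may be $u_P$, we have $k=\hat k$ and $k+2\ell\le\kappa$. At that point
$$
u\frac{dk}{du}\le\frac\kappa2-\frac{3k}2+k^2,\qquad
u\frac{d\hat k}{du}=\frac{(k+\kappa)(6-\kappa-3k)}{6+2\kappa}\ge\frac{(k+\kappa)(5-3k)}8 .
$$
The second bound exceeds the first by $\frac18[\kappa+k(17-3\kappa-11k)]>0$. Hence $k>\hat k$ just to the left of the endpoint, a contradiction.

### 5.4 No Halos Below the Threshold

Let $g,e,m$ be marginal values, and let $f$ be the corresponding solution. We verify (9) for the system with parameters $(\lambda g,\lambda e)$, where $0<\lambda\le1$.

First, every bounded orbit has $h<0$, because
$$
\frac{d^2}{dt^2}\frac{r^2}2=2h+u^3+Xu^4+\lambda(g-eX)u .
$$
Next, the function $2rU=u/X+2u^2+Xu^3-2\lambda(g-eX)$ increases with $u$ and decreases with $\lambda$. At $u=u_P$ and $\lambda=1$ it equals
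$$
(1-X)(u/X-u^3-2e)\ge(1-X)(C-D)\ge0 .
$$
So bounded orbits lie in $r>r_P$, where $f$ is positive, increasing and concave.

It remains to check the sign of $N$. For any positive $f$, equations (6) and (8) give
$$
\frac{N}{u^3f}=\frac uX(k+\ell)-X\big[u^3(3-2k-\ell)+\lambda e(3-k-2\ell)\big]+\lambda g(1-k-2\ell)-u^2(3-3k-2\ell).
$$
If $k+\ell\ge0$, it follows that
$$
N\ge N|_{X=1}+(1-X)u^3f\,\Gamma_\lambda,\qquad
\Gamma_\lambda=u(k+\ell)+u^3(3-2k-\ell)+\lambda e(3-k-2\ell). \tag{21}
$$
For the marginal solution, $N|_{X=1}$ vanishes at $\lambda=1$. Hence, by (e),
$$
N|_{X=1}=(1-\lambda)\,m\,u^3f\,(k+2\ell-\kappa)\ge0. \tag{22}
$$

Since $\Gamma_\lambda$ is affine in $\lambda$, it suffices to check its sign at $\lambda=0$ and $\lambda=1$. By (b)–(d),
$$
\Gamma_0=uk+\ell(u-u^3)+u^3(3-2k)>0.
$$
Where $C\ge D$, we have
$$
\Gamma_1=\ell(C-D)+uk+u^3(3-2k)+e(3-k)>0 .
$$
Where $C<D$, fact (a) gives $D>0$. Then $(k+2\ell)D\le kD+\ell P=C<D$, so $k+2\ell<1$ and $\Gamma_1>\Gamma_0>0$.

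Thus (9) holds with a positive $f$. **There is no halo orbit for $g\le g_*$.**

The same calculation shows that $m_*$ is the only marginal value in $(0,m_c]$. Suppose that $\lambda m$ with $\lambda<1$ were marginal too, with solution $y$. Along its parabolic orbit, $y\dot f-f\dot y$ would vanish at $t=0$ and as $t\to\infty$. By (22) this quantity is nondecreasing and not constant, which is impossible.

### 5.5 Halos Above the Threshold

Let $m_*<m\le m_c$, so that $m$ is rising. Release a grain with zero meridional velocity at radius $r_0\in(r_P,r_D)$ and small height $z_0\ge0$.

For $z_0=0$ the next zero of $\dot r$ is the apocenter, and it is simple. It therefore continues to a time $\tau(r_0,z_0)$, which is continuous for small $z_0$ and $r_0$ in any compact subinterval.

Along the orbit, solve $\ddot y+Ky=0$ with $y(0)=1$ and $\dot y(0)=0$, so that $z=z_0y$. The polar angle $\vartheta$ of the vector $(y,-\dot y)$ obeys
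$$
\dot\vartheta=\sin^2\vartheta+K\cos^2\vartheta,\qquad\vartheta(0)=0.
$$
Put $\Theta(r_0,z_0)=\vartheta(\tau)$. The angle can pass $\pm\pi/2$ only upward. So if $\Theta=0$ and $z_0>0$, then $z>0$ on $[0,\tau]$ and $\dot r=\dot z=0$ at time $\tau$. Such an orbit is a periodic halo.

For $r_0$ near $r_P$ and $z_0=0$, the orbit inherits the finite-time condition stated after (18). Then $y$ stays positive, and $\dot y>0$ at apocenter. Hence $\Theta(r_0,0)<0$.

If $m<m_c$, then $K>0$ near $r_D$, so $\Theta(r_0,0)>0$ for $r_0$ near $r_D$. Both signs persist for small $z_0>0$. The intermediate value theorem then gives a periodic halo for every sufficiently small $z_0$.

For $m=m_c$ the same argument works if $\Theta(r_0,0)$ is positive somewhere. Otherwise, being analytic and not identically zero, it is negative along a sequence $r_0=r_D-\epsilon$ with $\epsilon\to0$.

In that case we use (8) with $f=r-A(v)$. By (16), $vA(v)<\frac13$, so near $r_D$ we have $f>0$, $0<k<\frac32$ and $\ell=0$. Thus $\Gamma_1>0$. Also $N|_{X=1}=K(A-A(v))$ vanishes to second order at $r_D$. Near the circular orbit, (21) therefore gives
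$$
N\ge c_1z^2-c_2(r-r_D)^2
$$
with positive constants $c_1,c_2$.

Fix $\zeta_1>\sqrt{c_2/c_1}$, and take $z_0=\epsilon\zeta$ with $0\le\zeta\le\zeta_1$. Since $K(r_D)=0$, linearization gives
$$
\epsilon^{-1}(r-r_D,\,z)\to(-\cos\nu t,\ \zeta),\qquad\nu^2=V''(r_D)>0.
$$
The convergence is uniform in $\zeta$ and on bounded time intervals, together with two time derivatives. So $\tau$ and $\Theta$ are continuous in $\zeta$ for small $\epsilon$.

For $\zeta=\zeta_1$ we have $z>0$ and $N>0$ throughout. Hence $W(\tau)=-f\dot z>0$, which means $\Theta>0$. For $\zeta=0$ we have $\Theta<0$. There is again a zero in between.

**A periodic halo thus exists for every $g>g_*$.** This completes the table.

### 5.6 Size of the New Region

As $\delta\to0^+$, the circular threshold $g_c$ tends to 6, whereas $\limsup g_*\le1$. In this limit the allowed range of $|p|^3$ is at least six times the circular one.

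As $\delta\to1/3$ the factor can be found exactly. Here $\kappa$, $m_*$ and $u_P$ tend to zero. The marginal solution satisfies $\int_0^\infty Ky\,dt=0$, that is,
$$
\int_0^{u_P}Cf\sqrt{u/P}\,du=0 .
$$
We have $P=(u_P-u)(1+O(u_P))$. By (20), $k(u_P)<6u_P$, so concavity gives $1\le f\le1+6u_P^2/u$. Substituting $u=u_Pw$ and using dominated convergence,
$$
\kappa m_*\sim3u_P^2\,\frac{\int_0^1w^{5/2}(1-w)^{-1/2}dw}{\int_0^1w^{1/2}(1-w)^{-1/2}dw}=\frac{15}8u_P^2 .
$$
Since $u_P\sim2m_*$ and $m_c\sim\kappa/3$, we obtain $g_*/g_c\to2/5$.

## 6. Discussion

Two conclusions that [6] reached for circular orbits hold for orbits of any shape. Sustained halo motion requires gravity, and it obeys the Kepler law (4). Both follow from the identity (3), so neither needs a constant charge or rigid corotation. They do rely on the dipole geometry. With a quadrupole term, circular halos without gravity have been reported [8].

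The circular existence diagram extends only in part. For $p\delta\ge0$, gyrating halos always exist. For $p\delta<0$, the circular boundary is exact in the GSP and for negative grains in the RGSP. For $0<\delta<1/3$ it is never exact. In the range $g_*<g\le g_c$ the effective potential has no critical point off the equator, and yet it supports periodic halo orbits.

Equation (18) shows the mechanism. Far from the planet, the corotational field drives a positive grain toward higher latitude, and a sufficiently eccentric orbit accumulates this effect however weak the field is. This is why the threshold in $g$ is discontinuous at $\delta=0$.

The classification treats the planet as a point. The nonexistence statements remain valid for a planet of finite size, but the existence statements must then be checked against its radius. We have not determined the stability of the noncircular halos or the full range of energies at which they occur. Both would be needed to estimate how much dust they can hold.
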